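\documentclass{amsart}

\usepackage{amsmath,amstext,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\p}{\varphi}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Hp}{{\mathcal H}(\varphi)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Isolated composition operators on Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary analytic self-map $\p$ of the unit disk, we give a necessary and sufficient
condition for $C_\p$ to be isolated among the composition operators on a weighted Bergman
space $A^2_\alpha$. The condition is stated in terms of the de~Branges--Rovnyak space of $\p$,
or of the Pick matrices of $\p$ along sequences on which its Julia quotient is bounded.
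An example shows that knowing these sequences is not enough to decide the question.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk and $\T$ its boundary, with normalized area measure $dA$ and
normalized arc length $m$. An analytic map $\p:\D\to\D$ induces the composition operator
$C_\p f=f\circ\p$. This operator is bounded on the Hardy space $H^2$ and, for $\alpha>-1$, on the
weighted Bergman space
$$A^2_\alpha=\Big\{f\mbox{ analytic in }\D:\ \|f\|^2=(\alpha+1)\int_\D|f(z)|^2(1-|z|^2)^\alpha\,dA(z)<\infty\Big\};$$
see \cite{cmbook} and \cite{Sbook}. We call $C_\p$ \emph{isolated} on one of these spaces if
$\|C_\p-C_\psi\|$ is bounded away from $0$ as $\psi$ runs over the analytic self-maps other than $\p$.

Berkson \cite{berk} found that $C_\p$ is isolated on $H^2$ when $|\p|=1$ on a subset of $\T$ of
positive measure. Shapiro and Sundberg \cite{ss} showed that it is not isolated when
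$\log(1-|\p|)$ is integrable on $\T$. They asked for descriptions of the isolated operators, the
connected components, and the compact differences. Compact differences have since been characterized on
$A^2_\alpha$ by Moorhouse \cite{moor} and on $H^2$ by Choe, Choi, Koo and Yang \cite{ccky}. For
linear-fractional maps only trivial ones occur, by work of Bourdon \cite{bour} and Moorhouse in the
disk, and of Heller, MacCluer and Weir \cite{hmw} in the ball. The isolated operators are known on
$H^\infty$ (\cite{moz}, \cite{hiz}). On $A^2_\alpha$, MacCluer \cite{mac} proved that $C_\p$ is
isolated if $\p$ has a finite angular derivative on a set of positive measure; see \cite{dai} for
later work. We know of no earlier necessary and sufficient condition on $A^2_\alpha$ that applies to
all symbols.

Our main result, Theorem~\ref{main}, supplies such a condition. Write
$$y(z)=1-|z|^2,\qquad d\tau=\frac{dA}{y^2},\qquad Q_\p(z)=\frac{1-|\p(z)|^2}{1-|z|^2},\qquad
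G_M=\{z\in\D:Q_\p(z)<M\}.$$
Thus $\tau$ is hyperbolic area and $Q_\p$ is the Julia quotient. Let $\Hp$ be the
de~Branges--Rovnyak space, the Hilbert space with reproducing kernel
$$k_w(z)=\frac{1-\overline{\p(w)}\p(z)}{1-\overline wz}.$$
We prove that \emph{$C_\p$ is isolated on $A^2_\alpha$ if and only if there is an $M$ such that}
$$\int_{G_M}|f(z)-\overline z|^2\,d\tau(z)=\infty\qquad\mbox{\emph{for every }}f\in\Hp.$$
Nothing is assumed about the valence or the boundary regularity of $\p$. An equivalent test uses only
the Pick matrices of $\p$ on a net in $G_M$. Compactness of $C_\p$ on $A^2_\alpha$ depends only on
the sequences along which $Q_\p$ is bounded, and Theorem~\ref{example} shows that isolation does not.
On $H^2$ our condition is sufficient for isolation but not necessary, so the Hardy space
problem is not settled here.

The criterion resembles the uniqueness tests of Nevanlinna and of Adamyan, Arov and Krein for
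interpolation problems (\cite{gar}, Chapter IV). Our constraints, however, are inequalities, and
the main work lies in passing from a second self-map close to $\p$ to a square integrable
function. We do this with an extremal problem whose weight is chosen by a fixed point theorem.
Two classical devices also appear: perturbation by a Schur complement, as in Krein's resolvent formula,
and a product formula modeled on the one for orthogonal polynomials and functions of the second kind.

Let $\rho(a,b)=|a-b|/|1-\overline ab|$ be the pseudohyperbolic distance, and let
$D(a)=\{b:\rho(a,b)\le 1/2\}$. We will use the standard facts
\begin{equation}\label{basic}
\tfrac13\,y(a)\le y(b)\le 3y(a),\quad |a-b|\le y(a)\quad (b\in D(a)),\qquad
Q_\p\ge\frac{1-|\p(0)|}{1+|\p(0)|}.
\end{equation}
Operator theory enters only through the following quantitative form of Moorhouse's theorem. Its proof
follows the method of \cite{moor}.

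\begin{thm}\label{normest}
Let $\p,\psi$ be analytic self-maps of $\D$, and put $\rho(z)=\rho(\p(z),\psi(z))$.
\begin{itemize}
\item[(i)] On $A^2_\alpha$, and on $H^2$ with $\alpha=-1$, the essential norm satisfies
$$\|C_\p-C_\psi\|_e\ge\limsup_{|z|\to1}\rho(z)\,Q_\p(z)^{-(\alpha+2)/2}.$$
\item[(ii)] If $0<\gamma<\min(1,\alpha+1)$ and $|\p(0)|,|\psi(0)|\le r<1$, then on $A^2_\alpha$
$$\|C_\p-C_\psi\|^2\le C(\alpha,\gamma,r)\,d^{\,\gamma},\qquad
d=\sup_{\D}\rho\Big(\frac1{Q_\p}+\frac1{Q_\psi}\Big).$$
\end{itemize}
\end{thm}

\begin{proof}
Let $K_a(z)=(1-\overline az)^{-\alpha-2}$ be the reproducing kernel. The distance from $K_a$ to the
span of $K_b$ is $\|K_a\|(1-(1-\rho(a,b)^2)^{\alpha+2})^{1/2}$, which is at least $\rho(a,b)\|K_a\|$.
Since $(C_\p-C_\psi)^*K_z=K_{\p(z)}-K_{\psi(z)}$ and $K_z/\|K_z\|\to0$ weakly as $|z|\to 1$, we get (i).

For (ii) we use
$$|f(a)-f(b)|^2\le C\rho(a,b)^2\int_{D(a)\cup D(b)}|f|^2\,d\tau.$$
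This is Cauchy's estimate if $\rho(a,b)\le1/4$, and the sub-mean value property otherwise. By Fubini's
theorem it suffices to bound $\int_{\p^{-1}(D(w))}\rho^2y^\alpha\,dA$, and the same integral for
$\psi$, by $Cd^{\,\gamma} y(w)^{\alpha+2}$. On $\p^{-1}(D(w))$ we have
$\rho^2\le\rho^\gamma\le(3d\,y(w)/y)^\gamma$. The boundedness of $C_\p$ on $A^2_{\alpha-\gamma}$,
tested on the kernel at $w$, gives
$\int_{\p^{-1}(D(w))}y^{\alpha-\gamma}\,dA\le Cy(w)^{\alpha-\gamma+2}$. The bound follows.
\end{proof}

\section{Results for arbitrary symbols}

In this section $\p$ is any analytic self-map of $\D$, and operators act on $A^2_\alpha$ for a fixed
$\alpha>-1$. A finite or infinite sequence $\{z_j\}$ in $\D$ is \emph{separated} if
$\inf_{i\ne j}\rho(z_i,z_j)>0$. To such a sequence we attach the Pick matrices and vectors
$$P_n=\left[\frac{1-\p(z_i)\overline{\p(z_j)}}{1-z_i\overline{z_j}}\right]_{i,j=1}^n,\qquad
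v_n=(\overline{z_1},\dots,\overline{z_n})^T.$$

\begin{thm}\label{main}
The following are equivalent.
\begin{itemize}
\item[(a)] $C_\p$ is not isolated on $A^2_\alpha$.
\item[(b)] $\inf_{\psi\ne\p}\|C_\p-C_\psi\|_e=0$.
\item[(c)] For every $M$ there is an analytic self-map $\psi\ne\p$ with $\rho(\p,\psi)\le1/2$ on $G_M$.
\item[(d)] For every $M$ there is an $f\in\Hp$ with $\int_{G_M}|f(z)-\overline z|^2\,d\tau(z)<\infty$.
\item[(e)] For every separated sequence on which $Q_\p$ is bounded,
$$\sup_n\,\langle(I+P_n)^{-1}v_n,v_n\rangle<\infty.$$
\end{itemize}
In {\rm(e)} it is enough to test, for each $M$, one maximal subset of $G_M$ whose points are at mutual
pseudohyperbolic distance at least $1/2$.
\end{thm}

We first express $\Hp$ through Cauchy transforms. For a measure $\lambda$ on $\overline\D$ put
$$\K[\lambda](z)=\int\frac{\xi}{\xi-z}\,d\lambda(\xi),$$
both inside and outside the disk. For a measure on $\T$, let $P[\lambda]$ be its Poisson integral.
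If $h$ is analytic and $\re h=P[\nu]$ for a real measure $\nu$, then $h-2\K[\nu]$ is constant in $\D$, and
\begin{equation}\label{herg}
\int_\T\frac{d\nu(\zeta)}{(1-\overline w\zeta)(1-z\overline\zeta)}=\frac{h(z)+\overline{h(w)}}{2(1-\overline wz)}.
\end{equation}
For a finite positive measure $\sigma$ on $\T$ we set
$$S(z)=\int_\T\frac{d\sigma(\zeta)}{|\zeta-z|^2}=\frac{P[\sigma](z)}{y(z)},\qquad
\Omega_L=\{z\in\D:S(z)<L\}.$$
The \emph{Clark measure} of $\p$ is the measure $\sigma$ with $P[\sigma]=\re F$, where
$F=(1+\p)/(1-\p)$. For this measure
\begin{equation}\label{QS}
Q_\p=|1-\p|^2S=\frac{4S}{|1+F|^2},\qquad\mbox{so}\qquad\Omega_L\subseteq G_{4L}.
\end{equation}

\begin{lemma}\label{clark}
If $\sigma$ is the Clark measure of $\p$, then
$$\{c+zf:\ c\in\C,\ f\in\Hp\}=\{(1-\p)(c+\K[q\sigma]):\ c\in\C,\ q\in L^2(\sigma)\}.$$
\end{lemma}

\begin{proof}
Formula (\ref{herg}) with $h=F$ gives the well-known representation
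$\Hp=\{(1-\p)\K[q\sigma]:q\in L^2(\sigma)\}$ (\cite{sar}, Chapter III). The identity
$1+z\overline w\,k_w(z)=k_w(z)+\p(z)\overline{\p(w)}$ between sums of kernels shows that
$\C+z\Hp=\Hp+\C\p$. Finally $1-\p=k_0-(1-\overline{\p(0)})\p$, so $\Hp+\C\p=\Hp+\C(1-\p)$.
\end{proof}

The next theorem is the main step toward Theorem~\ref{main}. Its proof uses the classical weak-type
inequality
\begin{equation}\label{weak}
m\Big\{\zeta\in\T:\sup_{r>0,\ r\ne1}|\K[\lambda](r\zeta)|>a\Big\}\le C\|\lambda\|/a
\end{equation}
for complex measures on $\T$. For $r<1$ see \cite{gar}, Chapters I and III. The case $r>1$ follows
from $\K[\lambda](z)-\K[\lambda](1/\overline z)=P[\lambda](z)$.

\begin{thm}\label{key}
Let $\sigma,\sigma'$ be finite positive measures on $\T$, let $L\ge1$, and form the sets $\Omega_L$ from
$\sigma$. Suppose that $h\not\equiv0$ is analytic in $\D$, that $\re h=P[\sigma'-\sigma]$, and that
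$|h|\le y$ on $\Omega_{5L}$. Then there is a function $g=c+\K[q\sigma]$, with $c\in\C$ and
$q\in L^2(\sigma)$, such that
$$g(0)=1\qquad\mbox{and}\qquad\int_{\Omega_L}|g|^2\,d\tau<\infty.$$
\end{thm}

\begin{proof}
Let $0<\eps<1$, and add $\eps m$ to both $\sigma$ and $\sigma'$. This adds $\eps/y$ to $S$, so the
hypotheses persist and every $\Omega_L$ becomes relatively compact in $\D$. In Steps 1--4 we work with
the modified measures, keeping the same notation. The constants in the estimates of Steps 2--4 may
depend on $h$, $L$ and the original measures, but not on $\eps$.

\smallskip
\emph{Step 1: An extremal problem.}
Let $\chi=\min\{1,(5-S/L)_+\}$. This continuous function is $1$ on $\Omega_{4L}$ and $0$ off
$\Omega_{5L}$. Given a continuous $\theta$ with $0\le\theta\le\chi$, minimize
$$\int_\T|q|^2\,d\sigma+\int_\D\theta|g|^2\,d\tau,\qquad g=1+Tq,\quad Tq=\K[q\sigma]-\K[q\sigma](0),$$
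over $q\in L^2(\sigma)$. Regard $T$ as an operator into $L^2(\Omega_{5L},\tau)$. The unique minimizer is
$q=-(I+T^*\theta T)^{-1}T^*\theta$. Let $g$ be the corresponding function and $N$ the minimum value.

If $g_1=c+\K[q_1\sigma]$, then $(q_1,g_1)-g_1(0)(q,g)$ is an admissible variation. Therefore
$$\int q_1\overline q\,d\sigma+\int\theta g_1\overline g\,d\tau=Ng_1(0).$$
With $\delta_0$ the unit mass at the origin, put
$$\eta=N\delta_0-\theta g\,\tau,\qquad p(z)=\int\frac{d\eta(w)}{1-\overline wz}.$$
The function $p$ is analytic near $\overline\D$. The choice $q_1=0$, $c=1$ gives
$\eta(\D)=p(0)=0$. The choice $c=0$, with $q_1$ arbitrary, gives $q=p$ almost everywhere $[\sigma]$.

For fixed $\eps$, the analytic functions $g$ and $p$ depend continuously on $\theta$, and they are
bounded on compact subsets of $\D$ uniformly in $\theta$. Hence
$$\theta\longmapsto\chi\cdot\min\{1,(|g|/y-|p|)_+\}$$
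is a continuous self-map of $\{0\le\theta\le\chi\}$, in the uniform norm, with relatively compact range.
By Schauder's theorem it has a fixed point, which we use from now on. For this $\theta$,
\begin{align}
&|g|\ge y|p|\ge|hp|&&\mbox{wherever }\theta>0,\label{on}\\
&|g|\le y(|p|+1)&&\mbox{at points of }\Omega_{4L}\mbox{ where }\theta<1.\label{off}
\end{align}

Define
$$p^*=\K[\theta\overline g\,\tau],\qquad\mu=|p|^2\sigma+\theta|g|^2\tau,$$
so that $\mu$ is a positive measure of mass $N$. The function $p^*$ is continuous on $\C$ and analytic off
the support of $\theta$. Since $\eta(\D)=0$, we have $p^*(z)=\overline{p(1/\overline z)}$ for $|z|\ge1$.
Integrate the identity
$$\frac w{w-z}\,\frac\zeta{\zeta-z}=\frac w{w-z}\,\frac\zeta{\zeta-w}+\frac\zeta{\zeta-z}\,\frac w{w-\zeta}$$
against $\theta\overline g\,d\tau(w)$ and $p\,d\sigma(\zeta)$. As $g-\K[p\sigma]$ is constant, we obtain
\begin{equation}\label{product}
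p^*g=\K[\mu]\qquad\mbox{on }\C\setminus\T.
\end{equation}

\smallskip
\emph{Step 2: $N\le C$.}
Let $\nu=\sigma'-\sigma$. By (\ref{herg}), the equality $p(0)=0$, and (\ref{on}),
$$\int|p|^2\,d\nu=\re\int hp\,d\overline\eta=-\re\int\theta\,\overline g\,hp\,d\tau\le\int\theta|g|^2\,d\tau.$$
Thus $\int|p|^2\,d\sigma'\le N$, and also $\int|p|^2\,d\sigma\le N$. Write $h=z^\ell h_1$ with
$h_1(0)\ne0$. Then $h_1-2\K[\overline\zeta^{\,\ell}\nu]$ is constant in $\D$, and
$h_1\in L^2(\Omega_{5L},\tau)$ with norm at most $C$. Integrating $h_1$ against $\overline\eta$ gives
$$Nh_1(0)=2\int\overline\zeta^{\,\ell}\,\overline p\,d\nu+\int\theta h_1\overline g\,d\tau.$$
By the Cauchy--Schwarz inequality the right side has modulus at most $C\sqrt N$. Hence $N\le C$.

\smallskip
\emph{Step 3: A pointwise bound.}
Put
$$U(z)=1+\int\re\frac{1+\overline\xi z}{1-\overline\xi z}\,d\mu(\xi),\qquad
X(z)=\frac{|g(z)|^2}{(1-|z|)U(z)}.$$
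The function $U$ is harmonic, $U\ge1$, and $U(0)=1+N$. We will show that
\begin{equation}\label{pointwise}
X\le C\quad\mbox{on }\Omega_{2L}.
\end{equation}
It suffices to prove the following claim, with a threshold independent of $\eps$: \emph{if
$z\in\Omega_{3L}$ and $X(z)$ is large enough, then there is a point $z'\in\D$ with}
\begin{equation}\label{claim}
X(z')\ge2X(z),\qquad S(z')\le S(z)+CX(z)^{-1/12}.
\end{equation}
Indeed, suppose we start at a point of $\Omega_{2L}$ where $X$ is very large. The increments of $S$ are
then dominated by a geometric series with sum less than $L$, so the claim can be applied indefinitely.
This would make $X$ unbounded on the relatively compact set $\Omega_{3L}$.

To prove the claim write $z=(1-s)\zeta_0$ with $\zeta_0\in\T$, and set
$$\kappa=sU(z)\ge s,\qquad R=X(z)^{1/12},\qquad\mbox{so that}\quad|g(z)|=R^6\sqrt\kappa.$$
We take $R$ to be large throughout. Since $|\K[p\sigma](z)|^2\le NS(z)$, we have $|g(z)|\le C$, and hence
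$s\le CR^{-12}$. Let $B$ be the Euclidean disk with center $\zeta_0$ and radius $Rs$, and let $2B$ and
$4B$ be its concentric dilates. The definition of $U$ gives the first of the inequalities
\begin{equation}\label{tails}
\int\frac{d\mu(\xi)}{(s+|\xi-\zeta_0|)^2}\le\frac\kappa{s^2},\qquad
\int\frac{|p(\xi)|\,d\sigma(\xi)}{(s+|\xi-\zeta_0|)^2}\le\frac{\sqrt{3L\kappa}}{s}.
\end{equation}
The second follows from the first by the Cauchy--Schwarz inequality and $S(z)<3L$.

Split each of $\mu$ and $p\sigma$ into a \emph{near part}, its restriction to $4B$, and a remainder. By
(\ref{tails}) the near parts have total variation at most $CR^2\kappa$ and $CR^2s\sqrt\kappa$,
respectively. The Cauchy transforms of the remainders vary over $2B$ by at most $CR\kappa/s$ and
$CR\sqrt\kappa$, respectively. Put $t=s/R^3$. It follows that
\begin{equation}\label{gconst}
|g(w)-g(z)|\le CR^5\sqrt\kappa=C|g(z)|/R
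\end{equation}
for all $w\in2B$ at distance at least $t$ from $\T$.

We next find a point where $\K[\mu]$ is large. The disk $|w-z|\le s/10$ lies in $\Omega_{4L}$, and by
(\ref{tails}) its $\mu$-measure is at most $C\kappa$. If $\theta$ were identically $1$ on this disk,
then by (\ref{gconst}) its $\mu$-measure would be at least $cR^{12}\kappa$. So the disk contains a point
$w_0$ with $\theta(w_0)<1$. Since $|g(z)|/s\ge R^6$, the inequalities (\ref{off}) and (\ref{gconst}) give
$|p(w_0)|\ge c|g(z)|/s$. Now apply (\ref{product}) and (\ref{gconst}) at $1/\overline{w_0}$. The number
$\Lambda=\K[\mu](1/\overline{w_0})$ satisfies
\begin{equation}\label{Lambda}
|\Lambda|\ge c|g(z)|^2/s=cR^{12}\kappa/s.
\end{equation}

We deduce from this that
\begin{equation}\label{smallmass}
\sigma(B)\le s^2/R.
\end{equation}
Suppose not. The arc $B\cap\T$ is covered by $CR^4$ subarcs of length $t$, and one of them, $J$, has
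$\sigma(J)\ge cs^2/R^5=cRt^2$. At points of $\D$ within $5t$ of $J$ we then have $S\ge cR>5L$, and so
$\theta=0$. Thus $p^*$ is analytic in the $5t$-neighborhood of $J$, and in that neighborhood $\mu$ is
carried by $\T$.

Apply (\ref{weak}) to the restrictions of $p\sigma$ and $|p|^2\sigma$ to $4B$. Each of the two arcs of
length $t$ adjacent to $J$ contains a point such that, on the ray from $0$ through it, both Cauchy
transforms are at most $C/t$ times the corresponding total variation. These two rays and the circles
$|w|=1\pm t$ bound a curvilinear rectangle $\Pi\subset2B$ containing $J$. The estimates that led to
(\ref{gconst}) now apply on $\partial\Pi\setminus\T$. There we get (\ref{gconst}), and also
$$|\K[\mu](w)-\Lambda|\le CR^2\kappa/t=CR^5\kappa/s\le C|\Lambda|/R^7.$$
By (\ref{product}), therefore,
$$\Big|p^*-\frac\Lambda{g(z)}\Big|\le\frac12\Big|\frac\Lambda{g(z)}\Big|$$
on $\partial\Pi\setminus\T$. By continuity and the maximum principle this holds throughout $\Pi$. In view
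of (\ref{Lambda}), $|p|^2\ge cR^{12}\kappa/s^2$ on $J$, and so $\mu(J)\ge cR^7\kappa$. This contradicts
$\mu(4B)\le CR^2\kappa$, and (\ref{smallmass}) is proved.

Finally we choose $z'$. For $b\ge2$, the Poisson formula for $U$ on the circle of radius $1-s/b$ yields a
point $z'$ of that circle with $|\arg(z'/z)|\le s$ and $U(z')\le C_0U(z)$. Here $C_0\ge1$ is an absolute
constant. Take $b=8C_0$. By (\ref{gconst}) we have $|g(z')|\ge|g(z)|/2$, so $X(z')\ge2X(z)$. For
$\zeta\in\T\setminus B$ we have $|\zeta-z'|\ge(1-C/R)|\zeta-z|$. Together with (\ref{smallmass}) this gives
$$S(z')\le(1+C/R)S(z)+b^2/R\le S(z)+C/R.$$
This proves (\ref{claim}), and with it (\ref{pointwise}).

\smallskip
\emph{Step 4: An integral bound.}
Let $V=|g|^2/y$. Off the zeros of $g$ we have $\Delta\log V=4/y^2$, so $\Delta V\ge4|g|^2/y^3$ in $\D$. By
(\ref{pointwise}) there is a constant $C_1$ such that $\Psi=C_1U-V$ is nonnegative on
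$\overline{\Omega_{2L}}$. The function $v=y\,(2L-S)_+$ is supported in this compact set, and
$$v+2L|z|^2=\max\{2L-P[\sigma],\ 2L|z|^2\}$$
is subharmonic. So the distribution $\Delta v$ is a measure on $\overline{\Omega_{2L}}$ with
$\Delta v\ge-8L$. Since $v\ge Ly$ on $\Omega_L$,
$$4L\int_{\Omega_L}|g|^2\,d\tau\le\int v\,\Delta V\,dA=-\int v\,\Delta\Psi\,dA
\le8L\int_{\overline{\Omega_{2L}}}\Psi\,dA\le8LC_1U(0)\le C.$$

\smallskip
\emph{Step 5: Passage to the limit.}
Return to the original $\sigma$. For each $\eps$ we have found a function
$$g_\eps=c_\eps+\K[q_\eps\sigma]+\K[\eps q_\eps m],\qquad g_\eps(0)=1,\qquad
\int|q_\eps|^2\,d(\sigma+\eps m)\le C,$$
whose square has $\tau$-integral at most $C$ in modulus over $\{S+\eps/y<L\}$. The measure $\eps q_\eps m$
has total variation at most $C\sqrt\eps$, and the $c_\eps$ are bounded. Let $\eps\to0$ along a sequence for
which $c_\eps$ converges and $q_\eps$ converges weakly in $L^2(\sigma)$. Then $g_\eps$ converges pointwise in
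$\D$ to a function of the required form, and Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that (a), (b) and (c) are equivalent. Clearly (a) implies (b). For a self-map $\psi$ and
$0<t\le1/2$, put $\psi_t=\p+t(\psi-\p)$. Then
\begin{equation}\label{segment}
Q_{\psi_t}\ge\tfrac12Q_\p,\qquad\rho(\p,\psi_t)\le\frac{t|\psi-\p|}{1-|\p|},\qquad
|\psi_t(0)|\le\frac{1+|\p(0)|}2.
\end{equation}
Assume (b) and fix $M$. By Theorem~\ref{normest}(i) there is a $\psi\ne\p$ with $\rho(\p,\psi)\le1/2$ on
$G_M$ outside a compact subset of $\D$. By (\ref{basic}), $|\psi-\p|\le C(1-|\p|)$ on $G_M$. So $\psi_t$
satisfies (c) for small $t$.

Assume (c), and take $\psi$ for a given $M$. By (\ref{basic}) and (\ref{segment}), the quantity
$\rho(\p,\psi_t)(1/Q_\p+1/Q_{\psi_t})$ is at most $Ct$ on $G_M$ and at most $3/M$ elsewhere. Taking first
$M$ large and then $t$ small, we obtain (a) from Theorem~\ref{normest}(ii).

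\smallskip
\emph{(c) implies (d).} Fix $M$, and let $E=\overline{G_M}\cap\T$. For $\zeta\in E$, the
Julia--Carath\'eodory theorem shows that $Q_\p(r\zeta)$ has a limit at most $M$ as $r\to1$. If $\psi$ is
given by (c) for $2M$, then $\psi-\p$ has radial limit $0$ at each point of $E$. Hence $m(E)=0$.

For $\omega\in\T$ let $\sigma_\omega$ be the Clark measure of $\overline\omega\p$. Aleksandrov's
disintegration formula (\cite{cmr}, Chapter 9) says that $\int\sigma_\omega(E)\,dm(\omega)=m(E)$. So we can
choose $\omega$ with $\sigma_\omega(E)=0$. This $\omega$ is not in the closure of $\p(G_M)$. For if
$z_n\in G_M$, $z_n\to\zeta$ and $\p(z_n)\to\omega$, then $\zeta\in E$, and Julia's lemma gives
$$\frac{1-|\p(z)|^2}{|\omega-\p(z)|^2}\ge\frac1M\,\frac{1-|z|^2}{|\zeta-z|^2}\qquad(z\in\D),$$
which means that $\sigma_\omega(\{\zeta\})\ge1/M$. Conditions (c) and (d) are unchanged when $\p$ is
rotated, so we may assume $\omega=1$. By (\ref{QS}) we then have $G_M\subseteq\Omega_L$ for some $L\ge1$.

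Now take $\psi$ as in (c) for $G_{20L}$, a set which contains $\Omega_{5L}$. Put
$h_0=(1+\psi)/(1-\psi)-F$. Then
\begin{equation}\label{halfplane}
\rho(\p,\psi)=\frac{|h_0|}{|2\re F+h_0|},
\end{equation}
so $|h_0|\le2\re F\le10Ly$ on $\Omega_{5L}$. With $h=h_0/(10L)$, the function $F+h$ has positive real part,
which is the Poisson integral of a positive measure $\sigma'$. Theorem~\ref{key} now provides a function $g$.
By Lemma~\ref{clark},
$$\frac{(1-\p)g}{1-\p(0)}=1-zf\quad\mbox{for some }f\in\Hp,$$
and this function lies in $L^2(G_M,\tau)$. Since $y\in L^2(\D,\tau)$ and
\begin{equation}\label{zbar}
1-zf=y+z(\overline z-f),
\end{equation}
condition (d) follows.

\smallskip
\emph{(d) implies (e).} The supremum in (e) is finite exactly when
$$\Big|\sum_j\overline{z_j}\,\overline{x_j}\Big|^2\le C\Big(\Big\|\sum_jx_jk_{z_j}\Big\|_{\Hp}^2+\sum_j|x_j|^2\Big)$$
for all finitely supported $\{x_j\}$. By the Riesz representation theorem in $\Hp\oplus\ell^2$, this holds
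if and only if
\begin{equation}\label{elltwo}
\{\overline{z_j}-f(z_j)\}\in\ell^2\quad\mbox{for some }f\in\Hp.
\end{equation}
A separated sequence has $\sum y(z_j)^2<\infty$. So by (\ref{zbar}), a given $f$ satisfies (\ref{elltwo}) if
and only if $\{1-z_jf(z_j)\}\in\ell^2$.

If the sequence lies in $G_M$, then $D(z_j)\subseteq G_{9M}$ by (\ref{basic}) and the Schwarz--Pick lemma.
Take $f$ from (d) for $9M$, and apply the sub-mean value property to $|1-zf|^2$ on disjoint pseudohyperbolic
disks of a fixed radius about the $z_j$. This gives (\ref{elltwo}).

\smallskip
\emph{(e) implies (c).} We use (e) only for a maximal set $\{z_j\}\subseteq G_M$ as in the statement. The disks
$D(z_j)$ then cover $G_M$. Let $f$ satisfy (\ref{elltwo}), so that the numbers $a_j=|1-z_jf(z_j)|^2$ are
summable. By Lemma~\ref{clark} we have $1-zf=(1-\p)g$, where $g=c+\K[q\sigma]$ and $g(0)\ne0$. Put
$$H(z)=1+\int\frac{\zeta+z}{\zeta-z}\,|q|^2\,d\sigma+\sum_ja_j\frac{1+\overline{z_j}z}{1-\overline{z_j}z},
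\qquad W=\re H,\qquad u=\re F.$$
At $z_j$ we have $|g|^2/u=a_j/(1-|\p|^2)\le Ca_j/y\le CW$. In addition, the Cauchy--Schwarz inequality gives
$|g'|\le\sqrt{uW}/y$ on $\D$. Applying Harnack's inequality to $u$ and $W$ on each $D(z_j)$, we conclude that
$|g|^2\le CuW$ on $G_M$.

There is an analytic function $g_*$ with $g+\overline{g_*}=P[q\sigma]$, and
\begin{equation}\label{cs}
|g+\overline{g_*}|^2\le P[\sigma]\,P[|q|^2\sigma]\le uW\quad\mbox{on }\D.
\end{equation}
In particular $|g_*|^2\le CuW$ on $G_M$. If $g_*\equiv0$, let $h=g^2/H$; then $|h|\le u$ on $\D$. Otherwise
let $h=-4gg_*/H$. By (\ref{cs}) the matrix
$$\Theta=\begin{pmatrix}F&2g_*\\2g&H\end{pmatrix}$$
has positive semidefinite real part, and $F+h=\langle\Theta x,x\rangle$ for $x=(1,-2g/H)^T$.

In both cases $h\not\equiv0$, $\re(F+h)\ge0$ on $\D$, and $|h|\le Cu$ on $G_M$. For $0<t<1$ the equation
$(1+\psi)/(1-\psi)=F+th$ therefore defines a self-map $\psi\ne\p$. By (\ref{halfplane}) it satisfies
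$\rho(\p,\psi)\le1/2$ on $G_M$ when $t$ is small.
\end{proof}

The proof that (b) implies (c) used only part (i) of Theorem~\ref{normest}, which holds on the Hardy space
as well. We thus obtain an isolation theorem there.

\begin{cor}\label{hardy}
If condition {\rm(d)} of Theorem~\ref{main} fails, then $\inf_{\psi\ne\p}\|C_\p-C_\psi\|_e>0$ on $H^2$.
In particular $C_\p$ is isolated on $H^2$.
\end{cor}

Isolation on $H^2$ does not force (d) to fail. An inner function with no finite angular derivative
(\cite{Sbook}, Chapter 10) induces an isolated operator on $H^2$ by \cite{berk}, yet all of its sets $G_M$ are
relatively compact.

\section{Results on the Julia quotient}

Condition (d) involves both the sets $G_M$ and the space $\Hp$. We now show that the second ingredient cannot
be dispensed with.

\begin{thm}\label{example}
There are analytic self-maps $\p_1,\p_2$ of $\D$ with the following properties.
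\begin{itemize}
\item[(i)] $Q_{\p_1}$ and $Q_{\p_2}$ are bounded along exactly the same sequences in $\D$.
\item[(ii)] $C_{\p_1}$ is isolated on $H^2$ and on every $A^2_\alpha$.
\item[(iii)] $C_{\p_2}$ is isolated on none of these spaces.
\end{itemize}
\end{thm}

\begin{proof}
Identify $e^{ix}\in\T$ with $x\in(-\pi,\pi]$. For $j\ge1$ let $x_j=\frac53\,4^{-j}$, and put
$$J_j=[x_j-4^{-j},\,x_j+4^{-j}],\qquad I_j=[x_j-16^{-j},\,x_j+16^{-j}],\qquad\eps_j=\exp(-8^j).$$
The intervals $J_j$ tile $(0,2/3]$. Define a measure $\sigma_1$ as follows. Its absolutely continuous part has
density $\eps_j$ on $J_j$ and density $x^2$ off $(0,2/3]$. Its singular part is the sum of point masses
$$n^{-11/2}\quad\mbox{at}\quad x_j\pm n^{-2},\qquad2^j\le n\le4^j,\quad j\ge1.$$
Then $\sigma_1(J_j)\le C2^{-9j/2}$, so
\begin{equation}\label{sumJ}
\sum_j16^j\sigma_1(J_j)<\infty\qquad\mbox{and}\qquad\int\frac{d\sigma_1(\zeta)}{|\zeta-1|^2}<\infty.
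\end{equation}
Let $w$ be the square of the distance on $\T$ to the set consisting of the point $x=0$ and the intervals $I_j$.
Put $\sigma_2=\sigma_1+w\,m$. For $i=1,2$ define
$$F_i(z)=\int\frac{\zeta+z}{\zeta-z}\,d\sigma_i(\zeta),\qquad\p_i=\frac{F_i-1}{F_i+1}.$$
Then $\sigma_i$ is the Clark measure of $\p_i$. We write $S_i$ for the associated function $S$.

\smallskip
\emph{Proof of {\rm(i)}.} Since $w$ is Lipschitz, $F_2-F_1$ is bounded, so $|1+F_1|$ and $|1+F_2|$ are
comparable. By (\ref{QS}), $Q_{\p_1}\le CQ_{\p_2}$. For the converse it is enough to consider a sequence of
points $z=(1-s)e^{ix}$ that converges to some $\zeta_0\in\T$, with $Q_{\p_1}$ bounded along it. From
$w(x')\le2w(x)+2|x-x'|^2$ we get
\begin{equation}\label{S2}
S_2(z)\le S_1(z)+C(1+w(x)/s).
\end{equation}
If $\zeta_0\ne1$, the density of $\sigma_1$ is bounded below near $\zeta_0$. Then $S_1\ge c/s$, and so
$Q_{\p_2}\le CQ_{\p_1}$ along the sequence.

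Suppose $\zeta_0=1$. Split the integral defining $F_1(z)$ at $|\zeta-1|=2|z-1|$. Using (\ref{sumJ}) on the outer
part and the Cauchy--Schwarz inequality on the inner part, we find that $|1+F_1|^2\le C+o(1)S_1$ as $z\to1$.
By (\ref{QS}), $S_1$ is bounded along the sequence. In view of (\ref{S2}) it remains to bound $w(x)/s$.

If $x\le0$, then $w(x)/s\le x^2/s\le CS_1(z)$. If $x\in I_j$, then $w(x)=0$. If $x\in J_j\setminus I_j$, then
$(n+1)^{-2}\le|x-x_j|\le n^{-2}$ for some $n$ with $2^j\le n<4^j$. There is a point mass of size at least
$n^{-11/2}$ within $2n^{-3}$ of $x$, so $s\le n^{-3}$ would force $S_1(z)\ge c\,n^{1/2}\ge c\,2^{j/2}$. Hence,
far enough along the sequence, $s>n^{-3}\ge w(x)$. This proves (i).

\smallskip
\emph{Proof of {\rm(ii)}.} Consider the sets
$$E_j=\{(1-s)e^{ix}:\ |x-x_j|\le\tfrac12\,16^{-j},\ \eps_j\le s\le2\eps_j\}.$$
The function $S_1$ is bounded on their union. Indeed, on $E_j$ the point masses at $x_j\pm n^{-2}$ contribute at
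most $C\sum n^{-3/2}$, and the density on $J_j$ contributes at most $C\eps_j/s$. Each other interval $J_l$ is at
distance at least $c4^{-l}$ from $E_j$, so (\ref{sumJ}) controls their total contribution. The density $x^2$ also
contributes a bounded amount. By (\ref{QS}) all the $E_j$ lie in a single set $G_M$ for $\p_1$, and by (\ref{QS})
and (\ref{basic}), $|1-\p_1|\ge c$ on them.

Suppose that (d) holds for $\p_1$ and this $M$, with a function $f$. By Lemma~\ref{clark},
$1-zf=(1-\p_1)g$ with $g=c+\K[q\sigma_1]$. By (\ref{zbar}), $\int_{E_j}|g|^2\,dA\le C\eps_j^2$. So one of the
circular arcs $\Gamma_j$ that make up $E_j$ satisfies $\int_{\Gamma_j}|g|^2\,|dz|\le C\eps_j$.

Write $g=g_j+e_j$, where $e_j$ is the Cauchy transform of the absolutely continuous part of $q\sigma_1$ on $J_j$.
Then $\|e_j\|_{H^2}^2\le C\eps_j$, and hence $\int_{\Gamma_j}|g_j|^2\,|dz|\le C\eps_j$. Let $B_j$ be the Euclidean
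disk with center $e^{ix_j}$ and radius $4^{-j}/2$. Let $\pi_j$ be the monic polynomial with a simple zero at each
atom of $\sigma_1$ in $J_j$. Its degree is at most $2\cdot4^j$, and each of its linear factors has modulus at most $1$
on $B_j$. Thus $\pi_jg_j$ is analytic in all of $B_j$, and it is bounded there by $C4^j$.

From now on $j$ is large. The derivative of $\pi_jg_j$ is at most $C16^j$ on $\Gamma_j$, so the $L^2$ bound gives
$|\pi_jg_j|\le\exp(-c8^j)$ on $\Gamma_j$. The arc $\Gamma_j$ lies near the center of $B_j$, and its length is
comparable to $4^{-j}$ times the radius. Its harmonic measure in $B_j\setminus\Gamma_j$ is therefore at least $c/j$ on
$\frac12B_j$. By the two-constants theorem,
$$|\pi_jg_j|\le\exp(-c8^j/j)\quad\mbox{on }\tfrac12B_j.$$
The circle of radius $r_j=1-4^{-j}/8$ meets $\frac12B_j$ in an arc of length at least $c4^{-j}$. On this arc
$|\pi_j|\ge\exp(-Cj4^j)$ and $|e_j|\le C2^j\sqrt{\eps_j}$, so $\log|1-zf|\le-c8^j/j$ there. Since
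$1-zf\in H^2$ has value $1$ at the origin,
$$0\le\int_\T\log|1-r_j\zeta f(r_j\zeta)|\,dm(\zeta)\le C-c\,2^j/j,$$
which is false for large $j$. Thus (d) fails, and (ii) follows from Theorem~\ref{main} and
Corollary~\ref{hardy}.

\smallskip
\emph{Proof of {\rm(iii)}.} The density of $\sigma_2$ has an integrable logarithm. The interval $I_j$ contributes
$O(8^j16^{-j})$ to the integral, the gap between $I_{j+1}$ and $I_j$ contributes $O(j4^{-j})$, and the remaining arc
contributes a finite amount. Almost everywhere on $\T$, $1-|\p_2|^2$ equals $|1-\p_2|^2$ times this density. So
$\log(1-|\p_2|)$ is integrable, and $C_{\p_2}$ is not isolated on $H^2$ by \cite{ss}.

For $A^2_\alpha$, let $O$ be the outer function with modulus $1-|\p_2|$ on $\T$. By subharmonicity
$|\p_2|+|O|\le1$ in $\D$. Hence $\psi=\p_2+O/2$ is a self-map with $\rho(\p_2,\psi)\le1/2$ on all of $\D$, and
condition (c) of Theorem~\ref{main} holds.
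\end{proof}

\end{document}
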